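\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{indentfirst}

\newcommand{\ad}{^\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle#2|}
\newcommand{\inp}[2]{\langle#1|#2\rangle}
\newcommand{\mte}[3]{\langle#1|#2|#3\rangle}
\newcommand{\HC}{\mathcal H}
\newcommand{\KC}{\mathcal K}
\newcommand{\DC}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gm}{\Gamma}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Imperfect Quantum Measurements are Noncontextual\\ Only Below a Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The histories argument that quantum measurements are noncontextual is extended
to detectors with error probability $\ep$. For a yes/no observable read from
$m$ detectors the argument survives when $\Lm\sqrt\ep$ is small, where $\Lm$ is
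the quantum adversary bound of the function relating the observable to the
readings. Once $\Lm\sqrt\ep\geq\pi/4$, a change of context can reverse the
outcome with certainty. For the complete record of the detectors the worst-case
dependence on context is found exactly. Errors of order $1/m^2$ allow two
contexts in which nearly half of the readings must differ, however the
apparatus is designed, and both this order and this fraction are optimal.
\end{abstract}

Bell \cite{Bell} pointed out that the result of measuring an observable $A$
might depend on how the whole apparatus is arranged. In particular it might
depend on whether $A$ is measured together with a compatible observable $B$, or
together with another one, $C$, which is incompatible with $B$. The question
concerns a single run: given the outcome obtained with one setting, would the
other setting have produced the same outcome? Griffiths \cite{G13} used
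consistent histories to argue that it would, so that quantum measurements are
\emph{noncontextual}. His argument traces the pointer position back to a
property the particle had before the setting was chosen. It assumes an
apparatus that never gives a wrong reading for a particle in an eigenstate of
$A$. Real detectors do give wrong readings, and one would like to know how much
error the conclusion can tolerate.

We answer this for an arbitrary apparatus in which the value of $A$ is inferred
from the readings of $m$ yes/no detectors, each with error probability at most
$\ep$. There are three results. First, the histories argument can be carried
out with exact consistency, for every initial state and any number of contexts,
after a small adjustment of the pointer projectors. We bound the size of this
adjustment, with the best possible constant; at $\ep=0$ no adjustment is needed
and the result of \cite{G13} is recovered. Second, that constant fixes a
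threshold above which the outcome really can depend on the context. The
threshold is set by the quantum query complexity of $A$ as a function of the
readings. Third, when $\ep$ is of order $1/m^2$ even the individual readings
can be contextual, and no choice of design prevents it. The first result uses
the histories treatment of counterfactuals \cite{CQT}. The demonstrations of
contextuality use only the Born rule.

The later versions of Griffiths' argument \cite{G13b,G17,G19} also assume a
perfect measurement of $A$ when answering Bell's question, although \cite{G17}
discusses what can be inferred from a general POVM. Heinosaari and Miyadera
\cite{HM} showed that any POVM can be implemented in a way that leaves open the
choice of a compatible second measurement. That is a statement about one
suitable design rather than every accurate one. Agreement between two readings
made in the \emph{same} run has been studied by Ozawa \cite{Oz} and by Umekawa,
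Ono and Arai \cite{UOA}, while Kujala and Dzhafarov \cite{KD} argue for
counterfactual agreement from a no-disturbance assumption. Finite precision has
been much discussed in connection with the Kochen--Specker theorem
\cite{Mey,CK,App,Win}, where the issue is whether an existing no-go theorem
survives imprecision. Here imprecision produces a contradiction that is absent
in the ideal case. That small operator errors can add up coherently is familiar
from metrology \cite{BIWH} and from the study of overlapping qubits
\cite{CRSV}. The adversary bound is due to H{\o}yer, Lee and \v Spalek
\cite{HLS}, and its dual form and tightness to Reichardt \cite{R09,R11}. We
know of no earlier use of it for Bell's question.

An example shows what is at stake. Take $m$ spin-half particles, label the $S_z$
basis by strings $x\in\{0,1\}^m$, and let $A$ be the parity of $x$. On one
additional spin the apparatus measures either $B=\sigma_x$ or $C=\sigma_z$,
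according to the position of a handle. Suppose the handle also leaves a stray
field, which applies $e^{-is\sigma_x}$ to each of the $m$ spins before it
reaches its detector, with $s=\theta$ in one position and $s=-\theta$ in the
other. Each detector then has error probability $\ep=\sin^2\theta$. Let $\ket u$
and $\ket v$ be the normalized uniform superpositions of the even and of the odd
strings, and let $H$ be the sum of the $m$ operators $\sigma_x$. Then
$H\ket u=\lambda\ket v$ and $H\ket v=\lambda\ket u$ with $\lambda=m$, and
therefore
\begin{equation}
 e^{-isH}\ket\psi=\cos(\tfrac\pi4+\lambda s)\ket u
   -i\sin(\tfrac\pi4+\lambda s)\ket v
 \quad\text{for}\quad \ket\psi=(\ket u-i\ket v)/\sqrt2 .
\label{rot}
\end{equation}
This is the parity oscillation of \cite{BIWH}. If $\theta=\pi/4m$, the outcome
is certainly odd in one context and certainly even in the other. For $m=1000$
this happens with $\ep$ less than $10^{-6}$. Classical noise of the same size,
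added to a perfect measurement, would alter the parity with probability at most
$m\ep<10^{-3}$.

To treat the general case, let detector $j$ be designed to distinguish two
complementary projectors $P_j^0$ and $P_j^1$ on the Hilbert space $\HC_S$ of the
measured system, the ``particle.'' All these projectors commute. Write
$\Pi_x=\prod_jP_j^{x_j}$, and let $X$ be the set of strings for which
$\Pi_x\neq0$. For the present $A$ has two values $a=0,1$, with spectral
projectors $Q_a=\sum_{x\in X_a}\Pi_x$, where $X_0$ and $X_1$ are nonempty and
partition $X$. An apparatus is described by an isometry $J$ from $\HC_S$ to the
space $\KC$ of particle, apparatus and environment after the
measurement.\footnote{A mixed initial state of the apparatus is included by
purifying it. All spaces are taken to be finite dimensional, but none of the
bounds depends on their dimensions.} On $\KC$ there is a projective
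decomposition $\{M_y\}$ of the identity, where $y\in\{0,1\}^m$ is the
\emph{record} of the detectors, and $M_j^b$ is the sum of the $M_y$ with
$y_j=b$. Any other pointers, such as the one for $B$, commute with the $M_y$. A
\emph{readout rule} is a partition of all records into sets $Y_0\supseteq X_0$
and $Y_1\supseteq X_1$, and the $A$ pointer is $N_a=\sum_{y\in Y_a}M_y$. Our only
assumption about the apparatus is that each detector passes its own calibration
test:
\begin{equation}
 \|M_j^{1-b}JP_j^b\|^2\leq\ep=\sin^2\theta \quad\text{for all } j,b .
\label{cal}
\end{equation}
That is, a particle in any state with the property $P_j^b$ makes detector $j$
read $1-b$ with probability at most $\ep$. The corresponding error for $A$ is
\begin{equation}
 \sin^2\phi=\max_a\|N_{1-a}JQ_a\|^2 ,
\label{phi}
\end{equation}
with $\theta$ and $\phi$ in $[0,\pi/2]$. It is convenient to put
$Z_j=P_j^0-P_j^1$, $R_j=M_j^0-M_j^1$, and $E_j=M_j^1JP_j^0+M_j^0JP_j^1$. The two
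terms in $E_j$ have orthogonal supports and orthogonal ranges, and
$R_jJZ_j=J-2E_j$. Hence \eqref{cal} is equivalent to $\|E_j\|\leq\sin\theta$,
and also to $\|R_jJ-JZ_j\|\leq2\sin\theta$.

Given disjoint nonempty sets of strings $V$ and $W$, consider matrices $\Gm$
with columns labeled by $x\in V$ and rows by $y\in W$. Let $\Gm^{(j)}$ be the
result of setting to zero those entries for which $x_j=y_j$. The (general)
\emph{adversary bound} \cite{HLS} is\footnote{Real and complex matrices give
the same maximum: adjust the phases of rows and columns to make a leading pair
of singular vectors real, and then take the real part of $\Gm$.}
\begin{equation}
 \Lm(V,W)=\max\bigl\{\|\Gm\| : \|\Gm^{(j)}\|\leq1 \text{ for all } j\bigr\}.
\label{adv}
\end{equation}
It is symmetric in $V$ and $W$. Up to universal constant factors it equals the
number of quantum queries to the bits of a string needed to decide, with bounded
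error, which of the two sets contains it \cite{R11}. We need the two numbers
\begin{equation}
 \Lm=\Lm(X_0,X_1),\qquad
 \Lm_*=\max\{\Lm(X_0,Y_1),\,\Lm(X_1,Y_0)\}\geq\Lm .
\label{lams}
\end{equation}
They are equal if all strings belong to $X$. For instance $\Lm=1$ for a single
detector, $\Lm=\sqrt m$ if $A$ says whether at least one $x_j$ is 1, and $\Lm=m$
for parity. It will be shown below that, whatever $X$ may be, there is a readout
rule with $\Lm_*\leq2\Lm$.

Our first result is that \emph{every apparatus satisfying \eqref{cal} has}
\begin{equation}
 \sin\phi\leq\Lm_*\sin\theta \qquad\text{\emph{and}}\qquad \phi\leq m\theta ,
\label{main}
\end{equation}
\emph{and that, if $\phi<\pi/2$, a rotation of its pointer projectors through
the angle $\phi$ makes the argument for noncontextuality exact.}

To prove \eqref{main}, choose $a$ and unit vectors $\ket\psi$ in the range of
$Q_a$ and $\ket\chi$ in the range of $N_{1-a}$ such that
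$\mte\chi J\psi=\sin\phi$. Let $\ket{\psi_x}$ and $\ket{\chi_y}$ be the
normalized versions of $\Pi_x\ket\psi$ and $M_y\ket\chi$, taken to be zero when
these vanish. Put $\Gm_{yx}=\mte{\chi_y}J{\psi_x}$ for $x\in X_a$ and
$y\in Y_{1-a}$. Then $\Gm^{(j)}_{yx}=\mte{\chi_y}{E_j}{\psi_x}$, so
$\|\Gm^{(j)}\|\leq\sin\theta$. Since $\sin\phi\leq\|\Gm\|$, the first inequality
follows from \eqref{adv}.

For the second, define for each $z\in\{0,1\}^m$
\begin{equation}
 J_z=\Bigl(\prod_jR_j^{z_j}\Bigr)J\Bigl(\prod_jZ_j^{z_j}\Bigr),\qquad
 \alpha(z)=\arcsin\operatorname{Re}\mte\chi{J_z}\psi .
\label{Jz}
\end{equation}
Changing one bit of $z$ moves the unit vector $J_z\ket\psi$ a distance at most
$2\sin\theta$, hence through an angle at most $2\theta$ if $\KC$ is regarded as
a real vector space. Thus $\alpha(z)\geq\phi-2\theta|z|$, where $|z|$ is the
number of ones in $z$. The average of $J_z$ over $z$ is $\sum_xM_xJ\Pi_x$, whose
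matrix element between $\ket\chi$ and $\ket\psi$ vanishes, so $\sin\alpha(z)$ has
average zero. But if $\phi>m\theta$, all the angles $\phi-2\theta|z|$ lie in
$[-\pi/2,\pi/2]$, and the average of their sines is
$\cos^m\theta\,\sin(\phi-m\theta)>0$. This contradiction completes the proof of
\eqref{main}.

Now consider histories. For an imperfect apparatus the family used in
\cite{G13} is in general not consistent. We follow the suggestion of Dowker and
Kent \cite{DK} and look for a consistent family nearby, but we leave the
properties $Q_a$ of the particle unchanged. For $\phi<\pi/2$ there is a unitary
$U$ on $\KC$ such that
\begin{equation}
 \tfrac12(U+U\ad)\geq\cos\phi,\qquad
 \tilde N_aJ=JQ_a\quad\text{where}\quad\tilde N_a=UN_aU\ad .
\label{tilt}
\end{equation}
To construct it, let $\KC_a$ be the range of $N_a$. As $\ket\psi$ varies over
the range of $Q_a$, the map $N_aJ\ket\psi\mapsto N_{1-a}J\ket\psi$ defines an
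operator $T_a$ from a subspace $\DC_a$ of $\KC_a$ into $\KC_{1-a}$, and
$\|T_a\|\leq\tan\phi$ by \eqref{phi}. The ranges of $JQ_0$ and $JQ_1$ are
orthogonal, which means that $\inp{d_0}{T_1d_1}=-\inp{T_0d_0}{d_1}$ for
$d_a\in\DC_a$. Parrott's theorem \cite{Par} states that if the first row and
first column of a $2\times2$ block operator are given, each of norm at most
$\tau$, the remaining block can be chosen to make the whole norm at most $\tau$.
It supplies an operator $T:\KC_1\to\KC_0$ with $\|T\|\leq\tan\phi$, $T=T_1$ on
$\DC_1$, and $T\ad=-T_0$ on $\DC_0$. Extend $T$ by zero on $\KC_0$, and put
\begin{equation}
 F=T-T\ad,\qquad U=(I+F)(I+F\ad F)^{-1/2}.
\end{equation}
Since $F\ad=-F$, the operator $U$ is unitary, with Hermitian part
$(I+F\ad F)^{-1/2}\geq\cos\phi$. Since $F\ad F$ preserves each $\KC_a$, we have
$U\KC_a=(I+F)\KC_a$. This space contains all the vectors $d_a+T_ad_a$, that is,
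the range of $JQ_a$, and \eqref{tilt} follows.

Replace every pointer projector $M$ by $\tilde M=UMU\ad$. Whatever the initial
state, the final state and its image under $U\ad$ have overlap at least
$\cos\phi$, so no outcome probability changes by more than $\sin\phi$. No smaller
angle would suffice. Indeed, for a state $\ket\psi$ attaining the maximum in
\eqref{phi}, the vector $U\ad J\ket\psi$ has to lie in $\KC_a$, so its overlap
with $J\ket\psi$ is at most $\cos\phi$.

Suppose next that there are any number of handle positions $h$, each with its
own isometry $J_h$ and its own adjustment \eqref{tilt}. Let the position be
chosen, with probability $p_h$, by a quantum coin tossed just before the particle
arrives. Consider the family
\begin{equation}
 [\Psi_0]\odot\{Q_0,Q_1\}\odot\{h\}\odot\{\tilde M^h\},
\label{fam}
\end{equation}
in which $[\Psi_0]$ is the initial state, the $Q_a$ refer to a time before the
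toss, and $\tilde M^h$ runs over the joint positions of all the pointers. If the
particle starts in $\ket\psi$, the chain kets are
$\sqrt{p_h}\,\ket h\otimes\tilde M^hJ_hQ_a\ket\psi$. By \eqref{tilt} such a ket
vanishes unless the $A$ pointer shows $a$. Distinct nonzero kets therefore end in
orthogonal subspaces, and the family is exactly consistent. Whenever the
conditions have nonzero probability,
\begin{equation}
 \Pr(Q_a\,|\,\tilde N_a,h)=1,\qquad \Pr(\tilde N_a\,|\,Q_a,h')=1
 \qquad\text{for all } h,h' .
\label{cond}
\end{equation}
The outcome in context $h$ reveals an earlier property, and that property would
have led to the same outcome in context $h'$. This is the conclusion of
\cite{G13}. It now holds for every calibrated apparatus with
$\Lm_*\sqrt\ep<1$, using pointers whose statistics are within $\Lm_*\sqrt\ep$ of
the actual ones.

The restriction on $\ep$ is not an artifact of the method. Let $\kappa$ be the
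supremum, over initial states and pairs of apparatuses satisfying \eqref{cal},
of the difference between their probabilities for the outcome $A=1$. Any account
that assigns an outcome to both settings in a single run must make those outcomes
disagree with probability at least this difference. Write $\Sin\alpha$ for
$\sin\min(\alpha,\pi/2)$, and let $\arcsin r=\pi/2$ for $r>1$. Our second result
is
\begin{equation}
 \Sin(2\Lm\theta)\;\leq\;\kappa\;\leq\;
 \Sin\bigl(2\min\{m\theta,\ \arcsin(\Lm_*\sin\theta)\}\bigr).
\label{kap}
\end{equation}
In particular, a change of context can reverse the outcome with certainty if
$\sqrt\ep\geq\pi/(4\Lm)$, and cannot if $\sqrt\ep<1/(\sqrt2\,\Lm_*)$. When
$\Lm_*=\Lm$ these two values differ by less than twelve percent, and
$\kappa/\sqrt\ep$ tends to $2\Lm$ as $\ep\to0$.

For the upper bound we may assume the initial state is pure and $\phi<\pi/2$.
Write $\mte\psi{Q_1}\psi=\sin^2\beta$ and $\|N_1J\ket\psi\|^2=\sin^2\alpha$, with
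both angles in $[0,\pi/2]$. The states $J\ket\psi$ and $U\ad J\ket\psi$ give $N_1$
the probabilities $\sin^2\alpha$ and $\sin^2\beta$, so their overlap is at most
$\cos(\alpha-\beta)$. Thus $|\alpha-\beta|\leq\phi$ by \eqref{tilt}. A second
apparatus has $|\alpha'-\beta|\leq\phi'$. Now use
$|\sin^2\alpha-\sin^2\alpha'|\leq\sin|\alpha-\alpha'|$ together with
\eqref{main}.

For the lower bound we imitate the example. Choose a unit vector $\ket x$ in the
range of each nonzero $\Pi_x$. Let $\Gm$ attain the maximum for $\Lm(X_0,X_1)$,
and put
\begin{equation}
 H=\sum_{x,y}\Gm_{yx}\dyad yx+\text{adjoint}.
\label{ham}
\end{equation}
Then $\|P_j^1HP_j^0\|\leq\|\Gm^{(j)}\|\leq1$. Let the apparatus apply $e^{-isH}$
and then measure all the $P_j^b$ perfectly; $B$ or $C$ can be measured on a spare
spin as before. For an initial state with the property $P_j^b$, the probability
$p(s)$ that detector $j$ errs satisfies $p(0)=0$ and
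$|dp/ds|\leq2\sqrt{p(1-p)}$. Hence $p(s)\leq\sin^2s$ for $|s|\leq\pi/2$, and
\eqref{cal} holds when $|s|\leq\theta$. A leading pair of singular vectors of
$\Gm$ gives states $\ket u$ and $\ket v$, with $A=0$ and $A=1$, for which
\eqref{rot} holds with $\lambda=\Lm$. The probability of the outcome 1 is then
$(1+\sin2\Lm s)/2$. Taking $s=\pm\min(\theta,\pi/4\Lm)$ in the two contexts proves
\eqref{kap}. Only records in $X$ occur here, so no readout rule can help.

The same construction shows that the constant $\Lm_*$ in \eqref{main} cannot be
reduced for any readout rule. Apply it to the pair $(X_a,Y_{1-a})$ that gives
$\Lm_*$, after adding to the space one orthonormal vector $\ket y$ for each record
outside $X$. With input $\ket u$ and $s=\theta\leq\pi/2\Lm_*$ it yields
$\phi\geq\Lm_*\theta$.

We still have to produce a readout rule with $\Lm_*\leq2\Lm$. The argument is
related to the approximate span program witnesses of \cite{IJ}. By Theorem~6.2 of
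\cite{R09} (Lemma~2.1 of \cite{R11}) there are vectors $\nu_{xj}$, for $x\in X$,
such that
\begin{equation}
 \sum_j\|\nu_{xj}\|^2\leq\Lm,\qquad
 \sum_{j:\,x_j\neq x'_j}\inp{\nu_{xj}}{\nu_{x'j}}=1
 \quad\text{for } x\in X_0,\ x'\in X_1 .
\label{dual}
\end{equation}
Define $\xi_x=\bigoplus_j\nu_{xj}\otimes\ket{x_j}$ for $x\in X_0$, and
$\zeta_x=\bigoplus_j\nu_{xj}\otimes\ket{1-x_j}$ for $x\in X_1$. Every $\xi$ in the
affine hull of the $\xi_x$ then satisfies $\inp\xi{\zeta_{x'}}=1$ for all
$x'\in X_1$. For an arbitrary record $y$ put
\begin{equation}
 L_y=\bigoplus_jI\otimes\dyad{y_j}{y_j},\qquad
 G_y=2\Lm\,L_y+(2\Lm)^{-1}(I-L_y).
\end{equation}
Let $w(y)>0$ be the minimum of $\mte\xi{G_y^{-1}}\xi$ over the affine hull,
attained at $\xi(y)$. The rule is that $y$ belongs to $Y_0$ if $w(y)\leq1$, and to
$Y_1$ otherwise. For $x\in X_0$ we have $L_x\xi_x=\xi_x$, so $w(x)\leq1/2$. For
$x\in X_1$ we have $L_x\zeta_x=0$, so
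$1=|\inp{\xi(x)}{\zeta_x}|^2\leq w(x)\mte{\zeta_x}{G_x}{\zeta_x}\leq w(x)/2$. Thus
$X_a\subseteq Y_a$, as required.

For $y\in Y_1$ set $\zeta(y)=G_y^{-1}\xi(y)/w(y)$. Since $\xi(y)$ is a minimizer,
$\inp{\zeta(y)}{\xi_x}=1$ for all $x\in X_0$. Also
$\mte{\zeta(y)}{G_y}{\zeta(y)}=1/w(y)<1$. Let $\Gm$ attain the maximum for
$\Lm(X_0,Y_1)$, with leading unit singular vectors $u$ and $v$. Then
\begin{equation}
 \|\Gm\|=\sum_{x,y}v_y^*\,\Gm_{yx}\,u_x
 \Bigl[\inp{L_y\zeta(y)}{\xi_x}+\inp{(I-L_y)\zeta(y)}{\xi_x}\Bigr].
\label{split}
\end{equation}
Let $\ell^2$ and $r^2$ be the averages of $\|L_y\zeta(y)\|^2$ and
$\|(I-L_y)\zeta(y)\|^2$ with weights $|v_y|^2$, so that
$2\Lm\ell^2+r^2/(2\Lm)\leq1$. The first term of \eqref{split} is a matrix element
of $\Gm\otimes I$, of magnitude at most $\|\Gm\|\,\ell\sqrt\Lm$. In the second
term the $j$th direct summand contributes only when $x_j\neq y_j$, so there $\Gm$
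can be replaced by $\Gm^{(j)}$, and the magnitude is at most $r\sqrt\Lm$. By the
Cauchy--Schwarz inequality,
\begin{equation}
 \|\Gm\|^2\leq\Lm\bigl(\|\Gm\|\,\ell+r\bigr)^2\leq\tfrac12\|\Gm\|^2+2\Lm^2 ,
\end{equation}
whence $\Lm(X_0,Y_1)\leq2\Lm$. The proof that $\Lm(X_1,Y_0)\leq2\Lm$ is the same,
using $\inp{\xi(y)}{\zeta_x}=1$ and $\mte{\xi(y)}{G_y^{-1}}{\xi(y)}\leq1$, with
$L_y$ and $I-L_y$ interchanged.

The bounds extend to an $A$ with any finite number of eigenvalues. Fix a readout
rule that assigns an eigenvalue to each record, correctly for records in $X$. Each
nonempty proper subset of the eigenvalues defines a yes/no question. Let $\phi$,
$\Lm$, $\Lm_*$ and $\kappa$ be the maxima over these questions, so that $\kappa$ is
the worst-case total variation distance between outcome distributions. Then
\eqref{main} and \eqref{kap} hold as they stand.\footnote{The existence of a rule
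with $\Lm_*\leq2\Lm$ is claimed only for two-valued $A$.} To recover \eqref{cond}
for all eigenvalues at once when $\phi<\pi/2$, put $\bar J=\sum_aN_aJQ_a$. This is
the average, over signs $\sigma_a=\pm1$, of
$(\sum_a\sigma_aN_a)J(\sum_a\sigma_aQ_a)$, so $\|\bar J-J\|\leq2\sin\phi$. The
operator $\bar J\ad\bar J$ commutes with the $Q_a$ and lies between $\cos^2\phi$
and 1. Hence $J'=\bar J(\bar J\ad\bar J)^{-1/2}$ is an isometry with
$N_aJ'=J'Q_a$ and $\|J'-J\|\leq3\sin\phi$. For this nearby apparatus the family
\eqref{fam}, with unadjusted pointers, is consistent and gives \eqref{cond}.

In one important case the two sides of \eqref{kap} coincide. Suppose all strings
belong to $X$ and the outcome is the complete record. Parity is one of the
questions, and the matrix of $H$ in our example shows that $\Lm\geq m$. Therefore
\begin{equation}
 \kappa=\Sin(2m\theta)
\label{exact}
\end{equation}
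exactly, for every $m$ and $\ep$. The records in two contexts can be certain to
differ if and only if $\ep\geq\sin^2(\pi/4m)$.

The reader may feel that this is harmless, for two reasons. A single changed
reading is enough to change the parity, so perhaps almost all the readings are
still noncontextual. And the trouble was caused by a stray field, which a better
design would remove. Our third result disposes of both hopes. \emph{For each
$0<\eta<1/2$ there is a constant $c$ such that, for all large $m$, a system of $m$
spins has nondegenerate observables $B$ and $C$ and a state $\ket\psi$ with the
following properties. All $m$ components $S_z$ can be measured with error
$\ep\leq c/m^2$ along with a perfect measurement of $B$, and likewise with $C$. Yet
for any two apparatuses that measure $B$ and $C$, respectively, without error, and
each $S_z$ with error at most $\delta$, every joint distribution of their records
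$y$ and $y'$ having the marginals predicted for $\ket\psi$ satisfies}
\begin{equation}
 \frac1m\sum_j\Pr(y_j\neq y'_j)\;\geq\;\frac12-\eta-2\bigl(\sqrt\ep+\sqrt\delta\bigr)^2 .
\label{half}
\end{equation}

We first need two sets of strings that are far apart but look alike on any small
set of bits. These come from the usual Gilbert--Varshamov and covering arguments.
Choose $0<\gamma<1/2$ with $-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma)<2\eta^2$, and
put $k=\lfloor\gamma m/2\rfloor$. Let $\Vol(r)$ be the number of strings with at
most $r$ ones. Take a maximal binary linear code whose nonzero words all have more
than $2k$ ones. By maximality the balls of radius $2k$ about its words cover all
strings, so its dual code $W_0$ has at most $\Vol(2k)$ words. The standard entropy
and Hoeffding bounds give $\Vol(2k)\Vol((\tfrac12-\eta)m)<2^m$. Hence some string
is at distance greater than $(\tfrac12-\eta)m$ from all of $W_0$. Let $W_1$ be the
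coset of $W_0$ containing it. Any word of $W_0$ and any word of $W_1$ then differ
in more than $(\tfrac12-\eta)m$ places. For $S\subseteq\{1,\ldots,m\}$ and $a=0,1$
define
\begin{equation}
 \ket{S;a}=|W_a|^{-1/2}\sum_{y\in W_a}(-1)^{\sum_{j\in S}y_j}\ket y .
\label{char}
\end{equation}
The sum of the signs in \eqref{char} vanishes when $1\leq|S|\leq2k$, so the vectors
with $|S|\leq k$ are orthonormal. Moreover $Z_j\ket{S;a}=\ket{S\oplus j;a}$, where
$S\oplus j$ is $S$ with $j$ added or removed.

Now use an adversary matrix of the kind introduced by Belovs \cite{Bel},
\begin{equation}
 \Gm=\sum_Sg(|S|)\,\dyad{S;1}{S;0},\qquad g(d)=2\max(k-d,0).
\end{equation}
It satisfies
\begin{equation}
 Z_j\Gm-\Gm Z_j=\sum_S\bigl[g(|S|)-g(|S\oplus j|)\bigr]\dyad{S\oplus j;1}{S;0}.
\end{equation}
A coefficient here is nonzero only if both sets have at most $k$ elements, and it
is then $\pm2$. Hence $\|\Gm^{(j)}\|=\tfrac12\|Z_j\Gm-\Gm Z_j\|\leq1$. With
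$H=\Gm+\Gm\ad$, $\ket u=\ket{\emptyset;0}$ and $\ket v=\ket{\emptyset;1}$,
Eq.~\eqref{rot} holds with $\lambda=2k$, and it defines our $\ket\psi$. Put
$U_\pm=e^{\mp i\pi H/8k}$. Let $B$ and $C$ have distinct eigenvalues and
eigenvectors $U_+\ad\ket z$ and $U_-\ad\ket z$, respectively. By the estimate
following \eqref{ham}, applying $U_\pm$ and then measuring each $S_z$ gives
detectors with error at most $\ep=\sin^2(\pi/8k)\leq c/m^2$, and it measures $B$ or
$C$ perfectly. Equivalently, $\|U_\pm\ad P_j^1U_\pm-P_j^1\|\leq\sqrt\ep$. By
\eqref{rot}, in the state $\ket\psi$ the outcome $z$ of $B$ is certain to lie in
$W_1$, and the outcome $z'$ of $C$ is certain to lie in $W_0$.

Consider any other apparatus $J$ that measures $B$ perfectly and has detector
errors at most $\delta$. Let $\hat M_j^1$ be the projector for its $B$ pointer to
show a string with $z_j=1$, so that $\hat M_j^1J=JU_+\ad P_j^1U_+$. It commutes with
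$M_j^1$, and therefore
\begin{equation}
 \Pr(y_j\neq z_j)=\|(M_j^1-\hat M_j^1)J\ket\psi\|^2
 \leq\bigl(\sqrt\delta+\sqrt\ep\bigr)^2 .
\end{equation}
The same holds for $y'$ and $z'$. Given a joint distribution of $y$ and $y'$, draw
$z$ and $z'$ from their conditional distributions given $y$ and $y'$, respectively.
They differ in more than $(\tfrac12-\eta)m$ places, and the triangle inequality
gives \eqref{half}.

Neither the order $1/m^2$ nor the fraction $1/2$ can be improved. If
$m^2\ep\to0$, then by \eqref{exact} the records of two apparatuses with error $\ep$
can be paired so that they are identical with probability tending to one. And the
probabilities $p$ and $p'$ that detector $j$ reads 1 differ by at most
$2\sqrt\delta$, by \eqref{exact} with $m=1$. Pairing the records independently thus
gives $\Pr(y_j\neq y'_j)\leq\tfrac12+\tfrac12(p-p')^2\leq\tfrac12+2\delta$.

One might still object that detector $j$ measures slightly different things in the
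two contexts. This difference can be eliminated if the apparatus is not required to
make a projective measurement. Let $\ket S$ be defined as in \eqref{char}, but with
the sum over all strings. These vectors form an orthonormal basis of $\HC_S$. Define
two isometries into $\HC_S\oplus\HC_S$ by
\begin{equation}
 J_a\ket S=\cos\alpha_{|S|}\ket S\oplus\sin\alpha_{|S|}\ket{S;a},\qquad
 \alpha_d=\tfrac\pi2\max(1-d/k,0),
\end{equation}
and let $M_y$ act as $\dyad yy$ on both summands. The vectors
$(R_jJ_a-J_aZ_j)\ket S$ are mutually orthogonal and have length at most
$2\sin(\pi/4k)$, so \eqref{cal} holds with $\theta=\pi/4k$. Furthermore
\begin{equation}
 \mte{S'}{J_a\ad R_jJ_a}S=\cos(\alpha_{|S|}-\alpha_{|S'|})\,\delta_{S',\,S\oplus j}
\end{equation}
is independent of $a$. Each detector, taken by itself, thus has \emph{exactly} the
same statistics in both apparatuses for every input, with error of order $1/m^2$.
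But for the product state $\ket\emptyset$ the record of $J_a$ is certain to lie in
$W_a$, so more than $(\tfrac12-\eta)m$ readings differ.

None of this contradicts \cite{G13}, where the detectors are perfect and the
commutation relations exact. In the third result $B$ and $C$ commute with the
$P_j^b$ only up to relative terms of order $1/m$. For any \emph{one} detector our
first result still applies, with $m=1$, and supplies a framework in which its
reading is noncontextual. What fails is the conjunction of these $m$ statements.
The small adjustments needed for the different detectors cannot be made by one small
rotation, so the single framework rule intervenes even though the properties commute
with each other, as do the pointers. A hidden variable theory that assigns outcomes
to both settings has no such rule to appeal to. By \eqref{half} it must let some
almost perfect detector depend on the context in nearly half of the runs. A
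continuity requirement of the kind proposed by Winter \cite{Win}, that nearly equal
effects should seldom receive different values, therefore fails for just two
contexts and without any Kochen--Specker set.

To summarize, the outcome of an imperfect measurement reveals an earlier property,
and is in that sense noncontextual, provided the detector errors are small compared
with $1/\Lm_*^2$. For a yes/no observable with a suitable readout this is, up to a
constant, the inverse square of its quantum query complexity. At errors of that
order there are apparatuses and states for which noncontextuality fails in every
interpretation. These are worst-case statements, and a particular apparatus may do
much better. They do show that calibrating the detectors one at a time, to any fixed
accuracy, cannot guarantee noncontextuality once there are enough of them.

\end{document}
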